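\documentclass[a4paper,11pt]{article}

\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wb}{\bar w}
\newcommand{\Neff}{N_{\text{eff}}}

\title{Complete negative-weight elimination in a single pass with provable accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{%
We show that all negative weights in a Monte Carlo event sample can be
removed in one pass, in worst-case time $\mathcal{O}(N\log N)$, without
storing events or computing distances between them. For bounded weights
and a positive mean weight, we prove that the change in any observable is
controlled by the product of two approximation errors, one for the
observable and one for the mean weight. If these have smoothness $s$ and
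$\beta$ in $d$ dimensions, the change becomes negligible compared to the
statistical uncertainty whenever $s+\beta>d/2$. In the regime of strong
cancellations the rate is optimal up to logarithms. In contrast, we prove
that the bias of cell resampling can exceed the statistical uncertainty
for $d\geq7$ even when everything is smooth. All results are analytic.}

\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

Precision physics at the LHC relies on simulated event samples. Producing
them, and above all passing them through a detector simulation, takes up a
large share of the available computing resources~\cite{HSF}. Beyond
leading order these samples contain events with negative weights. If such
events carry a fraction $r_-$ of the summed absolute weight, then $N$
unweighted events have the statistical power of only
\begin{equation}
  \label{eq:power}
  N(1-2r_-)^2
\end{equation}
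positive ones. The rest of the simulation effort is lost to cancellations.

Negative weights can be avoided inside the
generator~\cite{Frederix,ESME,Gambhir} or removed from a finished sample.
The second route, which we follow here, includes positive
resampling~\cite{PosRes} and cell resampling~\cite{Cres}. Andersen, Maier
and Ma\^itre~\cite{AMM} made cell resampling practical for about $10^9$
events with up to five jets. They removed most of the negative weight, and
the distributions they examined changed by no more than about the
statistical fluctuations. Later work treated merged samples~\cite{Merged}
and introduced better metrics~\cite{Relative,OT}. Other methods learn the
new weights with a regressor or
classifier~\cite{NachmanThaler,NachmanNoll,Palmer}, or tilt a positive
sample so that it reproduces prescribed moments~\cite{Assi}.

To our knowledge, none of these methods for finished samples comes with a
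proof that predictions change by less than their statistical uncertainty.
The question is not academic. With the original metric and a cell radius of
30\,GeV, shifts of up to seven standard deviations have been seen in a
diphoton spectrum~\cite{Merged,Relative}. Cell resampling also keeps the
whole sample in memory, and its cost rises steeply with the cell radius
needed to remove the last negative weights.

We address these points with an algorithm that we call \emph{feedback
resampling}. Each new weight is computed from the discrepancy accumulated
so far between the original and the resampled predictions. It is
non-negative by construction and can be written out at once. Our main
result, theorem~\ref{thm:main}(b), bounds the resulting change in every
observable, including those chosen after the resampling.

The ingredients have a history outside particle physics. The update is the
least-mean-squares rule~\cite{Widrow} with a monotone output
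function~\cite{Helmbold}, and lemma~\ref{lem:energy} is a version of its
known energy inequality~\cite{CesaBianchi,Hassibi}. Online learners are
known to balance their residuals against test
functions~\cite{Vovk,GradEq}, and theorem~\ref{thm:main}(a) follows from
arguments of that kind. Splitting the linear recursion into signal and
noise is also standard~\cite{Bach}. Biases of product form are known for
balancing weights in causal inference, which are found by a global
optimisation over a stored sample~\cite{Fan,Hirshberg}. What we add is a
product bound for a one-pass rule with non-negative output and signed,
correlated input, free of the noise term that the usual online analysis
leaves behind.

In section~\ref{sec:improvements} we identify a limitation of cell
resampling and describe the new algorithm. Section~\ref{sec:analyses}
contains the accuracy guarantees, a matching lower bound, and the computing
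cost. Section~\ref{sec:conclusions} summarises the results and their
limits. Proofs are given in the appendices.

\section{Algorithmic Improvements}
\label{sec:improvements}

An event has kinematics $x_i$ and a weight $w_i$, in units where
$|w_i|\leq1$. Resampling replaces $w_i$ by $w_i'$ and leaves $x_i$ alone.
An observable is a function $f(x)$, for example the indicator function of a
histogram bin. Its prediction changes by
\begin{equation}
  \Delta(f)=\sum_i (w_i'-w_i)f(x_i).
\end{equation}
This should be compared to the statistical uncertainty of
$\sum_i w_if(x_i)$, which grows like $\sqrt N$. We write $\E$ for the
expectation over samples.

\subsection{Cell Resampling}
\label{sec:cellres}

Cell resampling~\cite{Cres,AMM} takes a negative event as a seed and
collects its nearest neighbours until their summed weight is no longer
negative. It then shares this sum among them as non-negative weights and
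moves on to the next seed. The cells shrink as $N$ grows, but in $d$
dimensions only like $N^{-1/d}$. The statistical uncertainty can fall
faster than the resulting bias.

\begin{proposition}
\label{prop:cell}
Draw $N$ independent events in $[0,1]^d$ with $d\geq2$. With probability
$r_-=N^{-1/d}/\ln^2N$, an event has weight $-1$ and follows a fixed smooth
density supported in $[\frac14,\frac34]^d$. Otherwise it has weight $+1$
and is uniformly distributed. Apply cell resampling without a radius limit,
with any norm as the distance, any seed order and any redistribution rule.
If $f$ is the square of the first coordinate, then for some $c>0$ and all
large $N$
\begin{equation}
  |\E\Delta(f)|\geq c\,N^{1-3/d}/\ln^2N .
\end{equation}
\end{proposition}

The proof is in appendix~\ref{sec:cell_bias}. For $d\geq7$ this bias
eventually exceeds any multiple of the statistical uncertainty. Seven is
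the dimension of the Born phase space for a lepton pair and a single jet.
On the same samples, the algorithm below achieves
$\E|\Delta(f)|=\mathcal{O}(\ln^2N)$.

\subsection{Feedback Resampling}
\label{sec:feedback}

We read the sample in $N$ \emph{groups} $t=1,\dots,N$ of at most $G$ events
each, and write $i\in t$ for the members of a group. For independent events
$G=1$. At fixed order, a real-emission event and its counter-events belong
to the same group.

We choose a step size $\eta>0$ and a vector $\phi(x)$ of \emph{features}
with Euclidean length $|\phi(x)|\leq1$, and abbreviate $\phi_i=\phi(x_i)$.
The only stored quantity is a vector $\theta$, which starts at
$\theta_0=0$. For each group we do the following.
\begin{enumerate}
\item Write out each event $i\in t$ with the weight
\begin{equation}
  \label{eq:weight}
  w_i'=\max(\theta_{t-1}\cdot\phi_i,\,0).
\end{equation}
\item Feed the difference between the old and the new weights back,
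\begin{equation}
  \label{eq:update}
  \theta_t=\theta_{t-1}+\eta\sum_{i\in t}(w_i-w_i')\,\phi_i .
\end{equation}
\item Discard the group.
\end{enumerate}
Summing equation~\eqref{eq:update} over $t$ gives, for every vector $u$ and
every sample,
\begin{equation}
  \label{eq:ledger}
  \Delta(u\cdot\phi)=-\,u\cdot\theta_N/\eta .
\end{equation}
Thus $\theta$ is both a model for the weights and an exact record of the
errors made so far. A region that has received too little weight is given
more later on. For this reason $\eta$ is held constant during the run.

\subsection{Features at High Multiplicities}
\label{sec:features}

We build the features from $J$ \emph{views} $V_1,\dots,V_J$. A view
$V_\ell$ maps an event to the cube $[0,1]^{d_\ell}$ through $d_\ell$
infrared-safe variables. It may hold a single transverse momentum, the
momenta of two jets, a reconstructed resonance, or all observed momenta. If
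a view is undefined for some events, its features and all functions of it
are set to zero there.

Fix a polynomial degree $p\geq0$, put $\Lambda=1+\log_2N$, and choose a
resolution parameter $n$ with
\begin{equation}
  \label{eq:n}
  1\leq n\leq \frac{N\eta}{J\Lambda}.
\end{equation}
For each level $j\geq0$ with $2^{jd_\ell}\leq n$, divide the cube of view
$\ell$ into subcubes $Q$ of side $2^{-j}$. Let $P_k$ be an orthonormal
basis of the polynomials of degree at most $p$ on the unit cube, and let
$S_\ell$ be the maximum of $\sum_kP_k^2$ there. The features are
\begin{equation}
  \label{eq:features}
  \phi_{\ell jQk}(x)=
  \frac{\mathbf{1}[V_\ell(x)\in Q]\;P_k(y)}{\sqrt{J\Lambda S_\ell}},
\end{equation}
where $y$ is the position of $V_\ell(x)$ after rescaling $Q$ to the unit
cube. We will have $\eta\leq1$, so each view has at most $\Lambda$ levels
and $|\phi(x)|\leq1$. For $p=0$ the features are just the bins of nested
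histograms.

\section{Negative Weight Elimination with Guaranteed Accuracy}
\label{sec:analyses}

We assume that the groups are independent and identically distributed. The
events within a group may be correlated in any way. We define the event
density $\lambda$ and the \emph{mean weight} $\wb$ by requiring, for all
functions $h$,
\begin{equation}
  \E\sum_{i\in t}h(x_i)=\int h\,d\lambda,\qquad
  \E\sum_{i\in t}w_ih(x_i)=\int h\,\wb\,d\lambda .
\end{equation}
So $\wb$ is the differential cross section divided by the event density,
and $|\wb|\leq1$. We write $\|h\|^2=\int h^2d\lambda$. The fluctuations
$\varepsilon_i=w_i-\wb(x_i)$ satisfy $|\varepsilon_i|\leq2$ and
\begin{equation}
  \label{eq:noise}
  \E\sum_{i\in t}\varepsilon_ih(x_i)=0,\qquad
  \E\Big(\sum_{i\in t}\varepsilon_ih(x_i)\Big)^2\leq v\,\|h\|^2
\end{equation}
for all $h$ and a suitable constant $v$. By the Cauchy--Schwarz inequality
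$v=G$ is always admissible. For $G=1$, any upper bound on the variance of
the weight at fixed $x$ will do.

\subsection{Comparison of Predictions}
\label{sec:comp_pred}

We measure how well the features describe a function $h$ by the seminorm
\begin{equation}
  \label{eq:K}
  K(h)=\min_u\Big(N\|h-u\cdot\phi\|^2+\frac{|u|^2}{\eta}\Big)^{1/2}.
\end{equation}
It is at most $\sqrt N\|h\|$, and much smaller if $h$ is well approximated.
The next theorem holds for any features with $|\phi|\leq1$ and involves no
phase-space dimension.

\begin{theorem}
\label{thm:main}
Let $f$ be any observable with $\|f\|<\infty$.
\begin{itemize}
\item[(a)] If $\wb\geq0$ and $\eta G\leq\frac14$, then
\begin{align}
  \E|\Delta(f)|&\leq K(f)\Big[2K(\wb)+2\sqrt{\eta NGv}+\sqrt v\Big],
  \label{eq:a}\\
  \E\sum_i\big(w_i'-\wb(x_i)\big)^2&\leq2K(\wb)^2+2\eta NGv .
  \label{eq:l2}
\end{align}
\item[(b)] Suppose $\wb\geq\mu>0$. Take $v\geq G\mu$, enlarging $v$ if
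necessary, and assume $\Neff\equiv N\mu^2/v\geq2$. If
\begin{equation}
  \label{eq:eta}
  \eta\leq\frac{\mu^2}{80\,v\ln(NG)},
\end{equation}
then
\begin{equation}
  \label{eq:b}
  \E|\Delta(f)|\leq K(f)\Big[2K(\wb)+3\sqrt v\Big].
\end{equation}
\end{itemize}
\end{theorem}

The proof is in appendix~\ref{sec:proof}. For weights $\pm1$ and a constant
mean weight $\mu$, $\Neff$ with $v=1$ is the effective
size~\eqref{eq:power}. If $\mu$ is unknown, $\eta=1/\ln^2N$ satisfies
condition~\eqref{eq:eta} for all large $N$.

Part (a) needs no positive lower bound on the mean weight. At fixed $\eta$
it already gives $\E|\Delta(f)|=\mathcal{O}(\sqrt N)$ for every $f$ spanned
by a fixed set of features, however irregular $\wb$ is. Part (b) removes
the term $\sqrt{\eta NGv}$. It then suffices that \emph{either} the
observable \emph{or} the mean weight is well described, and partial
descriptions of the two multiply.

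To obtain rates we use the features~\eqref{eq:features}. For a function $F$
on $[0,1]^d$, let $F_j$ be its $L^2$ projection onto the piecewise
polynomials of degree $p$ at level $j$. We say that $F$ has
\emph{smoothness} $s>0$ if, for some $B$ and all $j\geq0$,
\begin{equation}
  \label{eq:smooth}
  \|F\|_{L^2}\leq B,\qquad \|F-F_j\|_{L^2}\leq B\,2^{-js}.
\end{equation}
By Taylor's theorem, this holds for H\"older functions of order
$s\leq p+1$. A histogram bin whose boundary meets
$\mathcal{O}(2^{j(d-1)})$ subcubes at level $j$ has $s=\frac12$.

If the distribution of $V_\ell$ under $\lambda$ has a bounded density, we
assign to $F\circ V_\ell$ the \emph{exponent}
\begin{equation}
  \gamma=\min\big(s/d_\ell,\tfrac12\big).
\end{equation}
A finite sum of such functions has the smallest exponent of its terms. Any
function with $\|h\|<\infty$ can be assigned the exponent zero.

\begin{corollary}
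\label{cor:rate}
In the setting of theorem~\ref{thm:main}(b), let $f$ and $\wb/\mu$ have
exponents $\gamma$ and $\gamma'$. Then
\begin{equation}
  \label{eq:rate}
  \frac{\E|\Delta(f)|}{N\mu}\leq C\,n^{-\gamma-\gamma'} .
\end{equation}
There is an extra factor $\sqrt\Lambda$ for each of the two functions that
contains a term with $s=d_\ell/2$. The constant $C$ is independent of $N$,
$n$, $\mu$ and $v$ at fixed smoothness constants and density bounds.
\end{corollary}

The proof is in appendix~\ref{sec:rates}. The largest allowed resolution is
$n=\Neff/(80J\Lambda\ln(NG))$. With this choice,
$\E|\Delta(f)|=o(\sqrt N)$ whenever
\begin{equation}
  \label{eq:threshold}
  \gamma+\gamma'>\tfrac12 .
\end{equation}
The resampled prediction then has the same limiting distribution as the
original one. Apart from the choice of $p$, the algorithm uses no knowledge
of either exponent. We note three special cases.
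\begin{enumerate}
\item Take a single view of dimension $d$, and let $f$ and $\wb$ have
smoothness $s$ and $\beta$. The change is negligible if $s+\beta>d/2$. In
the example of proposition~\ref{prop:cell} we may take $\mu=\frac12$, $v=1$
and $p\geq d/2$. Both exponents are then $\frac12$, which gives the
$\mathcal{O}(\ln^2N)$ quoted there.
\item Any bin in a variable listed as a one-dimensional view has
$\gamma=\frac12$, whatever its edges. Its change is negligible as soon as
$\gamma'>0$. It is enough that $\wb$ is a Lipschitz function of some view,
of any dimension. High multiplicity is therefore no obstacle to
condition~\eqref{eq:threshold}.
\item If $\wb$ is a sum of smooth functions of views, with
$\gamma'=\frac12$, then \emph{every} observable obeys
$\E|\Delta(f)|\leq\|f\|\sqrt{Nv}$ up to logarithmic factors. This includes
discontinuous observables and those unrelated to any view.
\end{enumerate}

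The exponent in equation~\eqref{eq:rate} cannot be improved, even with the
whole sample in memory and unlimited computing time. Consider the class of
samples with $G=1$, $x$ uniform in $[0,1]^d$, weights $\pm1$,
$\mu\leq\wb\leq3\mu$, and $\wb/\mu$ in a H\"older ball of order $\beta$.
Here $v=1$ and $\Neff=N\mu^2$.

\begin{theorem}
\label{thm:lower}
For $s,\beta>0$ there are H\"older balls of orders $s$ and $\beta$ and a
constant $c>0$, all depending only on $d$, $s$ and $\beta$, such that the
following holds. Let $A\geq1$ and $1/N\leq A\mu^2\leq c$. Take any
reweighting procedure, possibly randomised, with
$\E\sum_iw_i'^2\leq AN\mu^2$ throughout the class. Then for some
distribution in the class and some $f$ in the ball of order $s$,
\begin{equation}
  \frac{|\E\Delta(f)|}{N\mu}\geq c\,(A\Neff)^{-(s+\beta)/d}.
\end{equation}
\end{theorem}

The proof is also in appendix~\ref{sec:rates}. The condition on
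$\sum_iw_i'^2$ says that the procedure achieves a real gain over the input,
for which this sum is $N$. Feedback resampling satisfies it with $A=53$, by
equation~\eqref{eq:l2} and $K(\wb)\leq3\mu\sqrt N$. For small $\mu$ and
$s,\beta<d/2$, the upper and lower bounds thus agree up to logarithms in
their dependence on both $N$ and $\mu$.

The theorem also covers every procedure with $0\leq w_i'\leq1$ and
$\sum_iw_i'\leq|\sum_iw_i|$. For $\Neff\geq1$ such a procedure has
$\E\sum_iw_i'^2\leq3N\mu+\sqrt N\leq4N\mu$, so we can take $A=4/\mu$. At
fixed small $\mu$ and $s+\beta<d/2$, none of them keeps the bias below the
statistical uncertainty uniformly over the class. The
threshold~\eqref{eq:threshold} is sharp in this sense.

\subsection{Improvement in Sample Quality}
\label{sec:quality}

Equation~\eqref{eq:weight} gives $r_-=0$ for every input. The spread of the
weights is reduced as well. With the largest allowed $\eta$ and $n$, and
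with $\gamma'>0$, the right-hand side of equation~\eqref{eq:l2} is $o(N)$.
Hence
\begin{equation}
  \E\sum_iw_i'^2=\big(1+o(1)\big)\,N\|\wb\|^2 .
\end{equation}
By Jensen's inequality, $N\|\wb\|^2$ is the smallest value possible for any
weights on these events that reproduce the differential cross section. The
new weights do not contain more information than the old ones. Statistical
uncertainties should therefore still be taken from the original weights,
cf.~\cite{NachmanThaler}.

If $\sum_iw_i$ and $\sum_iw_i'$ are positive, the total cross section can
be restored exactly by storing their ratio as an overall normalisation.
This changes $\Delta(f)$ by at most $|\Delta(1)|\sup|f|$, and $\Delta(1)$
is itself covered by theorem~\ref{thm:main}.

\subsection{Runtime Requirements}
\label{sec:timings}

An event lies in one subcube per view and level. Once its views have been
evaluated, steps 1 and 2 therefore involve at most
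\begin{equation}
  \Lambda\sum_{\ell=1}^J\binom{d_\ell+p}{p}
\end{equation}
non-zero features. The vector $\theta$ fits into plain arrays with at most
$2n\sum_\ell\binom{d_\ell+p}{p}$ entries. For fixed views, $p$ and $G$, the
total time is $\mathcal{O}(N\log N)$ for \emph{every} input. At fixed $p$
the cost is polynomial in the dimensions $d_\ell$. If memory is scarce, $n$
can be lowered and corollary~\ref{cor:rate} remains valid.

For comparison, the $\mathcal{O}(N\log N)$ estimate in~\cite{AMM} assumes
that the tree search never has to backtrack. The five-jet run reported
there read the sample twice and needed about 450\,GB of memory. Its runtime
grew from hours to weeks when the cell radius was raised from 10\,GeV to
100\,GeV. Feedback resampling reads each event once and has no radius, no
neighbour search and no assignment problem. It can run directly on the
output stream of a generator.

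\section{Conclusions}
\label{sec:conclusions}

We have shown that a single pass suffices to remove all negative weights,
with an explicit error bound for every observable. Under
condition~\eqref{eq:threshold} the error is asymptotically negligible
compared to the statistical uncertainty. For strong cancellations no
method, in the sense of theorem~\ref{thm:lower}, has a better rate. Cell
resampling lacks this guarantee even for smooth observables and smooth
cross sections.

We have not run the algorithm on event samples, and the constants are not
optimised. Whether the asymptotic gain is already visible at $10^9$ events
remains to be tested. Part (b) of theorem~\ref{thm:main} needs a mean
weight bounded away from zero, and neither part applies if the cross
section is negative somewhere. The bounds also do not exploit the near
cancellation between large real-emission and counter-event weights. They
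are therefore weak for raw fixed-order samples with very broad weight
distributions, and strongest for unweighted or partially unweighted
samples. Extending them to unbounded weights is the natural next step.

\appendix

\section{Proof of the Accuracy Bound}
\label{sec:proof}

For a function $h$, let $u_h$ be the minimiser in equation~\eqref{eq:K} and
define
\begin{equation}
  \hat K(h)^2=\sum_i\big(h(x_i)-u_h\cdot\phi_i\big)^2+|u_h|^2/\eta,
  \qquad\text{so that}\quad \E\hat K(h)^2=K(h)^2 .
\end{equation}
We repeatedly use $|\sum_{i\in t}q_i\phi_i|^2\leq G\sum_{i\in t}q_i^2$ and
the identity
\begin{equation}
  \label{eq:relu}
  q\,(z-y)=-q^2-y\max(-z,0)\qquad\text{for}\quad q=y-\max(z,0).
\end{equation}
In both parts of the theorem $\eta G\leq\frac14$. In part (b) this follows
from $\eta G\leq\mu/(80\ln2)$.

\begin{lemma}
\label{lem:energy}
Let $\xi_0=0$ and $\xi_t=\xi_{t-1}+\eta\sum_{i\in t}q_i\phi_i$ with
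$\eta G\leq\frac12$. Suppose that
$q_i\,\big(\xi_{t-1}\cdot\phi_i-h(x_i)\big)\leq-q_i^2$ for all $t$ and all
$i\in t$. Then
\begin{equation}
  \label{eq:energy}
  \sum_iq_i^2\leq2\hat K(h)^2,\qquad
  \sum_iq_i^2+\frac{|\xi_N|^2}{\eta}\leq4\hat K(h)^2 ,
\end{equation}
and $|\sum_iq_if(x_i)|\leq2\hat K(f)\hat K(h)$ for every $f$.
\end{lemma}

\begin{proof}
Put $e_i=h(x_i)-u_h\cdot\phi_i$. Expanding the square and using
$2q_ie_i\leq\frac12q_i^2+2e_i^2$,
\begin{equation}
  \label{eq:step}
  |\xi_t-u_h|^2-|\xi_{t-1}-u_h|^2
  \leq\eta\sum_{i\in t}\big(-2q_i^2+2q_ie_i+\tfrac12q_i^2\big)
  \leq\eta\sum_{i\in t}\big(2e_i^2-q_i^2\big).
\end{equation}
Summing over $t$ gives
$|\xi_N-u_h|^2/\eta+\sum_iq_i^2\leq|u_h|^2/\eta+2\sum_ie_i^2$. Together
with $|\xi_N|^2\leq2|\xi_N-u_h|^2+2|u_h|^2$, this yields
equation~\eqref{eq:energy}. Finally,
\begin{equation}
  \sum_iq_if(x_i)=\frac{u_f\cdot\xi_N}{\eta}
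  +\sum_iq_i\big(f(x_i)-u_f\cdot\phi_i\big),
\end{equation}
and the Cauchy--Schwarz inequality gives the last claim.
\end{proof}

\subsection{Non-Negative Mean Weight}

Put $q_i=\wb(x_i)-w_i'$ and $\zeta_t=\sum_{i\in t}\varepsilon_i\phi_i$, so
that $\theta_t=\theta_{t-1}+\eta\sum_{i\in t}q_i\phi_i+\eta\zeta_t$. By
equation~\eqref{eq:relu} and $\wb\geq0$, we have
$q_i(\theta_{t-1}\cdot\phi_i-\wb(x_i))\leq-q_i^2$.

We repeat the step~\eqref{eq:step} for $\theta$ and $h=\wb$. The term
linear in $\zeta_t$ has mean zero, because $\theta_{t-1}$ is independent of
group $t$. The quadratic term is at most
$2\eta^2G\sum_{i\in t}q_i^2+2\eta^2|\zeta_t|^2$. Here
$2\eta G\leq\frac12$, and equation~\eqref{eq:noise} applied to each
component of $\phi$ gives $\E|\zeta_t|^2\leq Gv$. So
equation~\eqref{eq:step} holds in expectation with $2\eta^2Gv$ added, and
equation~\eqref{eq:energy} holds in expectation with $\hat K^2$ replaced by
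$K(\wb)^2+\eta NGv$. Its first inequality is equation~\eqref{eq:l2}.

With $g=f-u_f\cdot\phi$, equation~\eqref{eq:ledger} gives
\begin{equation}
  -\Delta(f)=\Big[\frac{u_f\cdot\theta_N}{\eta}+\sum_iq_ig(x_i)\Big]
  +\sum_i\varepsilon_ig(x_i).
\end{equation}
By the Cauchy--Schwarz inequality, the bracket has mean absolute value at
most $2K(f)\big(K(\wb)^2+\eta NGv\big)^{1/2}$. The last sum has second
moment at most $Nv\|g\|^2\leq vK(f)^2$. This proves part (a).

\subsection{Positive Mean Weight}

The idea is to isolate the response to the noise in an auxiliary
\emph{linear} recursion,
\begin{equation}
  \omega_0=0,\qquad \nu_i=\omega_{t-1}\cdot\phi_i\quad(i\in t),\qquad
  \omega_t=\omega_{t-1}+\eta\sum_{i\in t}(\varepsilon_i-\nu_i)\phi_i .
\end{equation}
We put $y_i=\wb(x_i)+\nu_i$ and now $q_i=y_i-w_i'$. Then
$w_i-w_i'=q_i+(\varepsilon_i-\nu_i)$, and
\begin{equation}
  \label{eq:split}
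  -\Delta(f)=\sum_iq_if(x_i)+\sum_i(\varepsilon_i-\nu_i)f(x_i).
\end{equation}
Let $\mathcal{G}$ be the set of samples with $\nu_i\geq-\mu$ for all $i$.

\paragraph{The first sum.}
The difference $\xi_t=\theta_t-\omega_t$ obeys
$\xi_t=\xi_{t-1}+\eta\sum_{i\in t}q_i\phi_i$, and
\begin{equation}
  \xi_{t-1}\cdot\phi_i-\wb(x_i)=\theta_{t-1}\cdot\phi_i-y_i .
\end{equation}
On $\mathcal{G}$ all $y_i$ are non-negative. By equation~\eqref{eq:relu},
lemma~\ref{lem:energy} then applies with $h=\wb$, without any noise term.
Therefore
\begin{equation}
  \label{eq:first}
  \E\Big[\mathbf{1}_{\mathcal{G}}\Big|\sum_iq_if(x_i)\Big|\Big]
  \leq2\,\E\big[\hat K(f)\hat K(\wb)\big]\leq2K(f)K(\wb).
\end{equation}

\paragraph{The second sum.}
We run the linear recursion backwards, with the observable as its input:
\begin{equation}
  b_N=0,\qquad c_i=f(x_i)-b_t\cdot\phi_i\quad(i\in t),\qquad
  b_{t-1}=b_t+\eta\sum_{i\in t}c_i\phi_i .
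\end{equation}
Lemma~\ref{lem:energy} applies to the reversed sample with $h=f$, so
$\sum_ic_i^2\leq2\hat K(f)^2$. Moreover,
\begin{equation}
\begin{split}
  b_t\cdot\omega_t-b_{t-1}\cdot\omega_{t-1}
  &=b_t\cdot(\omega_t-\omega_{t-1})-(b_{t-1}-b_t)\cdot\omega_{t-1}\\
  &=\eta\sum_{i\in t}\big[(\varepsilon_i-\nu_i)f(x_i)-\varepsilon_ic_i\big].
\end{split}
\end{equation}
The left-hand side sums to zero, since $b_N=\omega_0=0$. Hence the second
sum in equation~\eqref{eq:split} equals $\sum_i\varepsilon_ic_i$. The
vector $b_t$ depends only on the groups after $t$. By
equation~\eqref{eq:noise}, the contributions of different groups are thus
martingale differences in reversed time, and
\begin{equation}
  \label{eq:second}
  \E\Big(\sum_i\varepsilon_ic_i\Big)^2\leq v\,\E\sum_ic_i^2\leq2vK(f)^2 .
\end{equation}

\paragraph{The probability of $\mathcal{G}$.}
Fix $T$ and a vector $a_T$ with $|a_T|\leq1$. For $t=T,\dots,1$ define
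\begin{equation}
  a_{t-1}=a_t-\eta\sum_{i\in t}(a_t\cdot\phi_i)\phi_i,\qquad
  X_t=\sum_{i\in t}\varepsilon_i\,a_t\cdot\phi_i,\qquad
  Y_t=\sum_{i\in t}(a_t\cdot\phi_i)^2 .
\end{equation}
Then $a_t\cdot\omega_t=a_{t-1}\cdot\omega_{t-1}+\eta X_t$, so
$a_T\cdot\omega_T=\eta\sum_tX_t$. Also $|a_{t-1}|^2\leq|a_t|^2-\eta Y_t$.
It follows that $|a_t|\leq1$, $|X_t|\leq2G$, $Y_t\leq G$ and
$\sum_tY_t\leq1/\eta$.

Write $\E_t$ for the expectation conditional on the groups $t+1,\dots,T$.
Equation~\eqref{eq:noise} gives $\E_tX_t=0$ and
$\E_tX_t^2\leq v\,\E_tY_t$. Let $\alpha=\mu/(8v)$ and
$Z_t=-\alpha X_t-4\alpha^2vY_t$. Since $v\geq G\mu$, we have $Z_t\leq1$ and
$16\alpha^2vG\leq1$. Using $e^Z\leq1+Z+Z^2$ for $Z\leq1$,
\begin{equation}
  \E_te^{Z_t}\leq
  1+\big(-4\alpha^2v+2\alpha^2v+32\alpha^4v^2G\big)\E_tY_t\leq1 .
\end{equation}
Thus $\E\exp\sum_tZ_t\leq1$. If $a_T\cdot\omega_T<-\mu$, then
$\sum_tZ_t\geq(\alpha\mu-4\alpha^2v)/\eta=\mu^2/(16v\eta)$. By Markov's
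inequality and condition~\eqref{eq:eta}, this has probability at most
$(NG)^{-5}$. We apply this bound with $a_T=\phi_i$ for each event $i$ of
group $T+1$, which is independent of $\omega_T$. A union bound shows that
$\mathcal{G}$ fails with probability at most $(NG)^{-4}$.

\paragraph{Samples outside $\mathcal{G}$.}
For any input,
\begin{equation}
  \Big|\theta_{t-1}-\eta\sum_{i\in t}w_i'\phi_i\Big|^2
  \leq|\theta_{t-1}|^2-(2\eta-\eta^2G)\sum_{i\in t}w_i'^2
  \leq|\theta_{t-1}|^2 .
\end{equation}
Hence $|\theta_t|\leq\eta Gt$ and $|w_i-w_i'|\leq N$, which gives
$\E\Delta(f)^2\leq N^4G\|f\|^2$. By the Cauchy--Schwarz inequality, the
samples outside $\mathcal{G}$ contribute at most $\|f\|$ to
$\E|\Delta(f)|$. Since $1/N\leq v/2$ and $G\eta\leq v/2$,
\begin{equation}
  \|f\|\leq\|f-u_f\cdot\phi\|+\sqrt G\,|u_f|
  \leq\sqrt{1/N+G\eta}\;K(f)\leq\sqrt v\,K(f).
\end{equation}
Adding this to the contributions from equations~\eqref{eq:first}
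and~\eqref{eq:second}, and using $1+\sqrt2<3$, proves part (b). \qed

\section{Rates and Their Optimality}
\label{sec:rates}

\begin{proof}[Proof of corollary~\ref{cor:rate}]
Let $h=F\circ V_\ell$ and $d=d_\ell$. Let $\rho$ bound the density of the
view, and let $L$ be its finest level, so that $2^{Ld}\leq n<2^{(L+1)d}$.
Put $F_{-1}=0$. The difference $F_j-F_{j-1}$ is a piecewise polynomial at
level $j$ with $L^2$ norm at most $B\,2^{-(j-1)s}$. Expanding each
difference in the features of its level gives
$F_L\circ V_\ell=u\cdot\phi$ with
\begin{equation}
  |u|^2=J\Lambda S_\ell\sum_{j=0}^L2^{jd}\,\|F_j-F_{j-1}\|_{L^2}^2 .
\end{equation}
By equation~\eqref{eq:n}, $J\Lambda/\eta\leq N/n$. Therefore
\begin{equation}
  K(h)^2\leq4^sB^2N\Big[\rho\,n^{-2s/d}
  +\frac{S_\ell}{n}\sum_{j=0}^L2^{j(d-2s)}\Big].
\end{equation}
The sum is $\mathcal{O}(n^{1-2s/d})$ for $s<d/2$, at most $\Lambda$ for
$s=d/2$, and $\mathcal{O}(1)$ for $s>d/2$. So
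$K(h)\leq C\sqrt N\,n^{-\gamma}$, with an extra $\sqrt\Lambda$ in the
borderline case. The bound extends to sums because $K$ is a seminorm, and
to $\gamma=0$ by taking $u=0$. We insert it into equation~\eqref{eq:b} for
$f$ and for $\wb/\mu$. The remaining term is absorbed, since $n\leq\Neff$
implies $\sqrt v=\mu\sqrt{N/\Neff}\leq\mu\sqrt N\,n^{-\gamma'}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:lower}]
We use the standard device of random local perturbations,
cf.~\cite{Robins}. Fix a smooth, non-zero function $\psi$ with values in
$[0,1]$ and compact support in the open unit cube, and put
$\kappa=\int\psi^2$. Take $c\leq\min(\kappa^2/16,\,1/36)$, so that
$\mu\leq\frac16$. Divide the cube into $M^d$ subcubes $Q$, where
\begin{equation}
  M=\big\lceil(16AN\mu^2/\kappa^2)^{1/d}\big\rceil .
\end{equation}
Let $\psi_Q$ be the copy of $\psi$ rescaled to $Q$. With independent,
uniformly random signs $\tau_Q$ and $\delta=\mu M^{-\beta}$, we set
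\begin{equation}
  g=\sum_Q\tau_Q\psi_Q,\qquad \wb=2\mu+\delta g,\qquad f=M^{-s}g .
\end{equation}
Then $\mu\leq\wb\leq3\mu$, and $\wb/\mu$ and $f$ lie in H\"older balls that
do not depend on $M$. In the rest of the proof $\E$ includes the average
over the signs. The original prediction is
\begin{equation}
  \label{eq:orig}
  \E\sum_iw_if(x_i)=\kappa\,NM^{-s}\delta .
\end{equation}

Let $\hat\tau_Q$ be the mean of $\tau_Q$ conditional on the sample, and let
$n_Q$ be the number of events in $Q$. The new weights depend on the signs
only through the sample. Hence
\begin{equation}
  \label{eq:resp}
  \E\sum_iw_i'f(x_i)
  =M^{-s}\,\E\sum_Q\sum_{x_i\in Q}w_i'\psi_Q(x_i)\hat\tau_Q
  \leq M^{-s}\sqrt{AN\mu^2}\,\Big(\E\sum_Qn_Q\hat\tau_Q^2\Big)^{1/2}.
\end{equation}
Now fix the positions, and let $P_\pm$ be the probabilities of the weights
in $Q$ for $\tau_Q=\pm1$. Then $\hat\tau_Q=(P_+-P_-)/(P_++P_-)$. Summing
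over the possible weights, the mean of $\hat\tau_Q^2$ is
\begin{equation}
  \frac12\sum\frac{(P_+-P_-)^2}{P_++P_-}
  \leq\sum\big(\sqrt{P_+}-\sqrt{P_-}\big)^2\leq2\delta^2n_Q .
\end{equation}
The last step uses that the squared Hellinger distance is subadditive over
independent events. For one event, each of the two outcomes has probability
at least $\frac14$, and this probability changes by at most $\delta$ when
$\tau_Q$ is flipped.

Since $\E\sum_Qn_Q^2\leq N(1+N/M^d)$, the right-hand side of
equation~\eqref{eq:resp} is at most
\begin{equation}
  NM^{-s}\delta\,\sqrt{2A\mu^2(1+N/M^d)}\leq\tfrac12\kappa\,NM^{-s}\delta .
\end{equation}
Comparing with equation~\eqref{eq:orig}, some choice of signs has a bias of
at least $\frac12\kappa N\mu M^{-s-\beta}$. As $AN\mu^2\geq1$, we have
$M\leq2(16AN\mu^2/\kappa^2)^{1/d}$. The claim follows after decreasing $c$.
\end{proof}

\section{Bias of Cell Resampling}
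\label{sec:cell_bias}

We prove proposition~\ref{prop:cell}. Throughout, $N$ is large, and $c$ and
$C$ denote positive constants independent of $N$. Let $R$ be the radius of
a ball of volume $40\ln N/N$, and put $m=4d$. Call a sample \emph{regular}
if every negative event has at least $\ln N$ positive events within
distance $R$, and at most $m$ negative events, itself included, within
$2R$.

For a given negative event, the first condition fails with probability at
most $N^{-4}$ by the Chernoff bound. The second fails with probability at
most $(Cr_-\ln N)^m\leq N^{-4}$. So a sample is irregular with probability
at most $2N^{-3}$. Resampling never increases $\sum_i|w_i|$, and irregular
samples therefore contribute $\mathcal{O}(N^{-2})$ to all expectations
below.

In a regular sample every cell has radius at most $R$. We show this by
induction over the cells. A completed cell has total weight at most one,
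because its sum was negative before the last event was added. So all
weights stay in $[-1,1]$, and no new negative weights arise. A cell of
radius at most $R$ holds negative weight at most $m$ and hence positive
weight at most $m+1$. Its redistribution changes the weights by at most
$2m+2$ in summed absolute value. The ball of radius $R$ around the next
seed meets at most $m$ earlier cells. Its total weight is thus at least
$\ln N-m-m(2m+2)>0$, and the next cell closes within it.

Call a negative event \emph{isolated} if no other negative event lies
within $2R$. No other cell then reaches the ball of radius $R$ around it.
Its own cell consists of itself and its nearest neighbour, which has weight
$+1$. Both weights become zero under any redistribution rule. Each other
cell contributes at most $CR$ to $|\Delta(f)|$, since it preserves the
total weight and $f$ is Lipschitz.

Let $z_i$ be the vector from the negative event $i$ to the nearest positive
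event, and define
\begin{equation}
  T=\sum_{i:\,w_i=-1}\big[f(x_i)-f(x_i+z_i)\big],
\end{equation}
omitting the terms in which $z_i$ is longer than $R$. In a regular sample,
$T$ and $\Delta(f)$ differ by at most $CR$ for each negative event that is
not isolated. The expected number of these is at most $CNr_-^2\ln N$, so
\begin{equation}
  |\E\Delta(f)-\E T|\leq CRNr_-^2\ln N+\mathcal{O}(N^{-2})
  \leq C\,r_-N^{1-2/d}(\ln N)^{1/d-1}.
\end{equation}

The positive events are uniform, and the ball of radius $R$ around $x_i$
lies inside the cube. Within this ball, the distribution of $z_i$ is
symmetric under $z_i\to-z_i$. The term linear in $z_i$ therefore averages
to zero, leaving minus the square of its first component. With probability
bounded away from zero, the length of $z_i$ lies between $N^{-1/d}$ and
$2N^{-1/d}$. Its direction has a fixed distribution, that of a uniform
point in the unit ball. Hence $\E T\leq-c\,r_-N^{1-2/d}$. For $d\geq2$ this
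dominates the difference above, and inserting $r_-$ completes the proof.
\qed

\end{document}
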